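# Periodic Jacobi–Perron type algorithms in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karpenkov's sin²-algorithm is known to be eventually periodic exactly on triples of conjugate cubic vectors. We construct a sin²-algorithm in every dimension $d$ and prove the corresponding theorem for real number fields of every degree and signature. The algorithm stops exactly on rationally dependent inputs and converges strongly on all others. Its period is polynomially bounded in the discriminant. We also construct a memoryless piecewise projective map that reads only the real input vector, without its conjugates, and whose eventually periodic points are exactly the bases of real number fields of degree $d$. No proof uses a computer.

## 1. Introduction

### 1.1. Previous results

Hermite asked for an analogue in higher degree of Lagrange's theorem on periodic continued fractions. The best results for algorithms of Jacobi–Perron type concern degree three.

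- Karpenkov [K1] introduced the sin²-algorithm, which acts on a vector of $\mathbb R^3$ together with two auxiliary vectors. For real triples in general position, he proved that it is eventually periodic exactly on conjugate cubic vectors.
- Tagnon [T] obtained conditional results for complex cubic fields. Karpenkov [K3] then settled that case with a computer-assisted proof.

Both theorems require the conjugates as part of the input. Problem 5 of [K1] asks for a generalized Euclidean algorithm that is periodic on algebraic vectors of degree $d\ge4$. A candidate is proposed in [K2], without a proof of periodicity.

The other related results that I know are of a different kind:

- Minkowski's criterion characterizes algebraic numbers by a finiteness property instead of periodicity [AD]. See also [Dr] for cubic vectors.
- Klein polyhedra have multidimensional periodicity [GL].
- Voronoi-type algorithms [Bu] and geodesic continued fractions [L, Be] use lattice reduction. They yield units from the embeddings of a field, in [Be] under a rank-one hypothesis.
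- Zhuravlev [Z] builds a periodic expansion from a Pisot matrix that has the input as an eigenvector.
- Every real number field has *some* basis with a periodic Jacobi–Perron expansion [DP].

### 1.2. The sin²-algorithm in dimension $d$

Fix $d\ge2$ and put $n=d-1$. Vectors are columns, linear forms are rows, and inequalities between vectors or matrices are entrywise. We write $|\cdot|$ for the Euclidean or Hermitian norm, and $\|M\|$ for the sum of the absolute values of the entries of $M$.

A vector $x\in\mathbb R^d$ is *independent* if its coordinates are linearly independent over $\mathbb Q$. It is a *field vector* if it is proportional to a vector $\omega$ whose coordinates form a basis of a number field $F\subset\mathbb R$ of degree $d$. The other embeddings $\sigma_1,\dots,\sigma_n$ of $F$ may be real or complex. We consider only $x>0$, which can be arranged for any independent vector by changing signs.

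**Frames.** A *frame* is a basis $s=(x,\nu_1,\dots,\nu_n)$ of $\mathbb C^d$ such that $x$ is real and positive and complex conjugation permutes the lines $\mathbb C\nu_k$. We identify frames whose corresponding vectors are proportional. The frames $(\omega,\sigma_1\omega,\dots,\sigma_n\omega)$ are called *conjugate frames*.

Let $u_0,\dots,u_n$ be the rows of the inverse of the matrix $(x,\nu_1,\dots,\nu_n)$. The row $u_0$ is real, and $u_1,\dots,u_n$ define the $n$ hyperplanes of the frame that contain $x$. Put
$$
S(s)=\frac{\det(u_ku_l^*)_{1\le k,l\le n}}{|u_1|^2\cdots|u_n|^2}\in(0,1].
$$
For $d=3$ this is exactly the function $\sin^2\alpha$ of [K1] and [K3].

**Moves.** A *JP-move* is a product $GU$ of nonnegative matrices in $GL_d(\mathbb Z)$, where $U$ is upper unitriangular and the entries of $G$ are at most $4^{d^4}$. Thus a move consists of one transformation from a fixed finite list, followed by a triangular subtraction. For comparison, the moves in [K1, K3] are the nonnegative unitriangular matrices and one further matrix, followed by a permutation.

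For a matrix $M$ with columns $c_j$, put
$$
\varepsilon_x(M)=\max_j\ \min_{q\in\mathbb R}|c_j-qx|_1 .
$$
Call $M\in GL_d(\mathbb Z)$ *admissible for $x$* if
$$
M\ge0,\qquad M^{-1}x>0,\qquad \varepsilon_x(M)<\tfrac12 .
$$
Only finitely many JP-moves are admissible for a given $x$ (see §2).

> **Algorithm.** Given a frame $s$, stop if no JP-move is admissible for $x$. Otherwise choose the admissible JP-move $M$ that maximizes $S(M^{-1}s)$, breaking ties lexicographically. Output the digit $M$, replace $s$ by $M^{-1}s$, and repeat.

We write $M_1,M_2,\dots$ for the digits, $Z_t=M_1\cdots M_t$, and $s_t=Z_t^{-1}s$.

**Theorem A.** *Let $d\ge2$ and let $s=(x,\nu_1,\dots,\nu_n)$ be any frame.*

1. *The algorithm stops if and only if $x$ is not independent.*
2. *If $x$ is independent, the cones $Z_t\mathbb R_{\ge0}^d$ are nested and contain $x$. Every column of $Z_t$ lies within distance $2^{-t}$ of the line $\mathbb Rx$.*
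3. *The sequence $(s_t)$ is infinite and eventually periodic if and only if $s$ is a conjugate frame. In that case the digits are eventually periodic. Conversely, if the digits are eventually periodic, then $x$ is a field vector.*
4. *Suppose $s$ is a conjugate frame and the coordinates of $x$ are a basis of $F$ consisting of algebraic integers, with discriminant $\pm D$. Then the period is at most $(2D)^C$ and the preperiod is at most $(2D)^C+\log_2\big(|u_0||x|/S(s)\big)$, where $C$ depends only on $d$.*

### 1.3. An algorithm without conjugates

The classical Jacobi–Perron algorithm is a map $x\mapsto A(x)^{-1}x$ that has no memory and no auxiliary input; see [B+] for this formalism. Lagrange's theorem can be achieved in this format too. Let $X$ be the set of positive independent vectors of $\mathbb R^d$, modulo positive scalars.

**Theorem B.** *For every $d\ge3$ there is an explicit function $A:X\to GL_d(\mathbb Z)$ such that $A$ and the map $T(x)=A(x)^{-1}x$ have the following properties.*

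1. *$A(x)$ is computed from the signs of finitely many integer linear forms at $x$. In particular, $A$ is locally constant.*
2. *$A(x)$ is admissible for $x$. Hence every expansion converges as in Theorem A(2), and its digits determine $x$.*
3. *The digits $A(T^tx)$ are eventually periodic if and only if $x$ is a field vector. In that case the orbit of $x$ reaches a fixed point of $T$.*

In particular, let $\alpha>0$ be a real number that is not algebraic of degree less than $d$. Then the expansion of $(1,\alpha,\dots,\alpha^{d-1})$ is eventually periodic exactly when $\alpha$ is algebraic of degree $d$.

### 1.4. Scope and method

Theorem A answers Problem 5 of [K1] in all degrees and signatures. To my knowledge Theorem B is new already for $d=3$.

For $d=3$, our algorithm maximizes Karpenkov's function over a different set of moves. The bounded factor $G$ is not claimed to be a product of elementary subtractions, and the constants are not optimized. The map of Theorem B involves a large finite search and is not meant for practical use. Nothing is claimed about periodicity of the original Jacobi–Perron algorithm.

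The plan of the proof of Theorem A is Karpenkov's: show that a small value of $S$ can be increased, and that only finitely many relevant frames have $S$ bounded below. The main new ingredients are Lemmas 3 and 4. They replace the three-dimensional case analysis by a single inequality valid in every dimension (Proposition 5). Reduction with respect to a varying quadratic form goes back to Hermite. Induction by projection is familiar from Korkine–Zolotarev reduction and from [FF]. Here it has to be combined with positivity.

## 2. Admissible matrices

By the duality between $\ell^1$ and $\ell^\infty$, the number $\varepsilon_x(M)$ is the operator norm, for $|\cdot|_\infty$, of the map $u\mapsto uM$ on real rows with $ux=0$. Hence, for invertible matrices,
$$
\varepsilon_x(MM')\le\varepsilon_x(M)\,\varepsilon_{M^{-1}x}(M'),\qquad \varepsilon_x(M)\le\|M\|. \tag{1}
$$
Call a sequence $M_1,\dots,M_t$ admissible for $x$ if each $M_i$ is admissible for $Z_{i-1}^{-1}x$, where $Z_i=M_1\cdots M_i$ and $Z_0=I$.

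**Lemma 1.** *Let $M_1,\dots,M_t$ be admissible for $x$, with $t\ge1$.*

1. *$Z_t$ is admissible for $x$, and $\varepsilon_x(Z_t)<2^{-t}$.*
2. *Every nonzero integer row $\ell$ with $\ell x=0$ satisfies $|\ell|_\infty>2^t$.*
3. *If the sequence is also admissible for $x'$, the angle between $x$ and $x'$ is at most $\pi2^{-t}$.*
4. *If $u$ is a real row with $ux=1$ and $2^t>2|u||x|$, then $uZ_t>0$.*

*Proof.* Part 1 follows from (1). Part 2 follows from $1\le|\ell Z_t|_\infty<2^{-t}|\ell|_\infty$.

A column $c$ of $Z_t$ is nonnegative, has length at least $1$, and lies within $2^{-t}$ of $\mathbb Rx$. Its angle with $x$ is therefore at most $\frac\pi2 2^{-t}$. This gives part 3.

For part 4, normalize $|x|=1$ and write $c=qx+w$ with $w\perp x$. Then $q\ge\frac12$ and $|w|\le2^{-t}$, so $uc\ge\frac12-2^{-t}|u|>0$. ∎

**Lemma 2.** *Suppose $P$ is admissible for $x$ and $Px=\lambda x$. Then $\lambda>1$, the other eigenvalues of $P$ have modulus less than $\frac12$, and the characteristic polynomial of $P$ is irreducible. Moreover $x$ is a field vector, and its conjugates span the other eigenlines of $P$.*

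*Consequently, a vector with an infinite, eventually periodic admissible sequence is a field vector.*

*Proof.* The other $n$ eigenvalues are those of $u\mapsto uP$ on the rows annihilating $x$. They have modulus at most $\varepsilon_x(P)<\frac12$. Since $\lambda>0$ and $\det P=\pm1$, we get $\lambda>1$.

Every nonconstant monic integer factor of the characteristic polynomial has constant term $\pm1$, so it has the simple root $\lambda$ among its roots. This proves irreducibility.

We can scale $x$ to lie in $\mathbb Q(\lambda)^d$. The rational span of its coordinates is nonzero and stable under multiplication by $\lambda$, so it equals $\mathbb Q(\lambda)$. Applying the embeddings of this field to $Px=\lambda x$ gives the other eigenlines.

Finally, suppose an admissible sequence has period $p$ after time $t$. By Lemma 1(3), the vectors $Z_t^{-1}x$ and $Z_{t+p}^{-1}x$ are proportional. Apply the first part to $P=M_{t+1}\cdots M_{t+p}$. ∎

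We also check that the algorithm is well defined. Fix one of the finitely many matrices $G$, and suppose $G^{-1}x=Uy$ with $y>0$. Then $y_d$ is determined. Once $y_{i+1},\dots,y_d$ are known, the inequality $\sum_{j>i}U_{ij}y_j<(G^{-1}x)_i$ leaves finitely many choices for row $i$ of $U$, and each choice determines $y_i$. So only finitely many JP-moves are admissible.

## 3. Lattice reduction with positivity

**Lemma 3.** *Let $W$ be a Euclidean space of dimension $n\ge0$, and let $\Lambda\subset\mathbb R\oplus W$ be a lattice of covolume $\Delta$. Assume that $e=(1,0)$ lies in no proper subspace spanned by vectors of $\Lambda$. Then for every $r>0$ there is a basis $c_j=(q_j,w_j)$, $0\le j\le n$, of $\Lambda$ such that*
$$
q_j\ge0,\qquad |w_j|\le r,\qquad e=\sum_j y_jc_j\ \text{ with all }y_j>0,\qquad \max_jy_j\ge \frac{r^n}{2^{n(n+1)}\Delta}.
$$

*Proof.* For $n=0$ take $c_0=\Delta e$. Let $n\ge1$ and argue by induction.

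*The first vector.* By Minkowski's theorem, the cylinder $\{(q,w):|w|\le r/2\}$ contains nonzero lattice vectors. Choose one, $c_0=(q_0,w_0)$, with $|q_0|$ minimal. We may take $c_0$ primitive and $q_0\ge0$. Put $h=|w_0|$. The assumption on $e$ gives $0<h\le r/2$.

*Projection.* Let $W'$ be the orthogonal complement of $w_0$ in $W$, and project along $c_0$ onto $\mathbb R\oplus W'$. This projection fixes $e$. It maps $\Lambda$ to a lattice of covolume $\Delta/h$ that again satisfies the assumption.

The induction hypothesis with radius $r/4$ gives a basis $\bar c_j=(\bar q_j,\bar w_j)$, $1\le j\le n$, of this lattice. It satisfies $\bar q_j\ge0$ and $|\bar w_j|\le r/4$, and
$$
e=\sum_{j\ge1}y_j\bar c_j,\qquad y_j>0,\qquad \max_{j\ge1}y_j\ge\frac{(r/4)^{n-1}h}{2^{n(n-1)}\Delta}.
$$

*Lifting.* The lifts of $\bar c_j$ to $\Lambda$ are the vectors $\bar c_j-tc_0$, where $t$ runs through a coset $\tau_j+\mathbb Z$. Let $t_j$ be the least element of this coset greater than $r/(4h)$, and put $c_j=\bar c_j-t_jc_0$. Then $c_0,\dots,c_n$ is a basis of $\Lambda$, and
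$$
|w_j|\le r/4+t_jh\le r/4+r/4+h\le r.
$$

*The sign of $q_j$.* Put $f(t)=\bar q_j-tq_0$, so that $q_j=f(t_j)$. If $q_0=0$ then $q_j\ge0$, so assume $q_0>0$.

Consider the elements $t$ of the coset with $-\frac12<t<t_j$. Since $r/(4h)\ge\frac12$, such elements exist, and all of them satisfy $|t|h\le r/4$. The corresponding lifts are nonzero lattice vectors in the cylinder, so minimality of $q_0$ gives
$$
|f(t)|\ge q_0. \tag{2}
$$
The smallest such $t$ is at most $\frac12$. For it $f(t)\ge-q_0/2$, so (2) forces $f(t)\ge q_0$. Whenever $f(t)\ge q_0$ we have $f(t+1)\ge0$, and if $t+1<t_j$ then (2) improves this to $f(t+1)\ge q_0$. Proceeding in unit steps, we obtain $f(t_j)\ge0$.

*The coefficients.* We have $e=\sum_{j=0}^ny_jc_j$, where
$$
y_0=\sum_{j\ge1}t_jy_j\ge\frac r{4h}\cdot\frac{(r/4)^{n-1}h}{2^{n(n-1)}\Delta}=\frac{r^n}{2^{n(n+1)}\Delta}.\qquad ∎
$$

The vectors produced by Lemma 3 can be arbitrarily long. The next lemma shows that their unbounded part is always triangular.

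**Lemma 4.** *Let $|x|=1$, let $M$ be admissible for $x$, and put $y=M^{-1}x$. Suppose $y_1\ge\dots\ge y_d$ and $y_1\ge\theta$, where $0<\theta\le1$. Then $M=GU$ with nonnegative $G,U\in GL_d(\mathbb Z)$, where $U$ is upper unitriangular and the entries of $G$ are at most $(d/\theta+2)^d$.*

*Proof.* Put $R=d/\theta$. We first show that each column $c_j$ of $M$ lies within distance $R$ of the cone generated by $c_1,\dots,c_{j-1}$. For $j=1$ this cone is $\{0\}$.

Write $c_j=q_jx+w_j$ with $w_j\perp x$. Then $|w_j|<\frac12$ and $q_j\ge\frac12$. From $x=\sum y_jc_j$ we get
$$
\sum_j y_jq_j=1,\qquad \sum_j y_jw_j=0.
$$
In particular $q_j\le1/y_j$, so $|c_1|\le1/\theta+\frac12\le R$. For $j\ge2$ put $\kappa=\sum_{i<j}y_iq_i\ge\theta/2$. Then
$$
c_j-\frac{q_j}{\kappa}\sum_{i<j}y_ic_i=w_j+\frac1\kappa\sum_{i\ge j}q_jy_iw_i .
$$
For $i\ge j$ we have $q_jy_i\le q_jy_j\le1$. The right side therefore has length at most $\frac12+n/\theta\le R$, as claimed.

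We now construct nonnegative integer vectors $g_1,\dots,g_d$ with $c_j\in g_j+\sum_{i<j}\mathbb Z_{\ge0}\,g_i$. Suppose $g_1,\dots,g_{j-1}$ have been found. Their cone contains $c_1,\dots,c_{j-1}$, so
$$
c_j=\sum_{i<j}a_ig_i+z,\qquad a_i\ge0,\quad |z|\le R.
$$
Put $b_i=\max(0,\lfloor a_i-R\rfloor)$ and
$$
g_j=c_j-\sum_{i<j}b_ig_i=\sum_{i<j}(a_i-b_i)g_i+z.
$$
Then $0\le a_i-b_i\le R+1$, and $a_i-b_i\ge R$ whenever $b_i>0$.

Fix a coordinate. If some $g_i$ with $b_i>0$ is nonzero in that coordinate, then $g_j$ is at least $R-R=0$ there. Otherwise $g_j$ agrees there with $c_j\ge0$. Hence $g_j\ge0$.

Finally, $|g_j|_\infty\le R+(R+1)\sum_{i<j}|g_i|_\infty$. By induction, $1+\sum_{i\le j}|g_i|_\infty\le(R+2)^j$. Take $G=(g_1,\dots,g_d)$. ∎

## 4. The main inequality

By Cramer's rule, the maximal minors of the matrix with rows $u_1,\dots,u_n$ are $\pm x_i/\det(x,\nu_1,\dots,\nu_n)$. The Cauchy–Binet formula therefore gives
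$$
S(s)=\frac{|x|^2}{|\det(x,\nu_1,\dots,\nu_n)|^2\,\prod_{k=1}^n|u_k|^2}. \tag{3}
$$
Passing from $s$ to $M^{-1}s$, for $M\in GL_d(\mathbb Z)$, replaces $u_k$ by $u_kM$ and preserves the modulus of the determinant. Put $K=4^{d^2}$.

**Proposition 5.** *For every frame $s$ whose first vector $x$ is independent, there is an admissible JP-move $M$ with*
$$
\frac1{S(M^{-1}s)}\le\frac12\Big(K+\frac1{S(s)}\Big). \tag{4}
$$

*Proof.* Scale the frame so that $|x|=|u_1|=\dots=|u_n|=1$, and write $S=S(s)$.

The Hermitian matrix $\sum_{k\ge1}u_k^*u_k$ is real, because conjugation permutes the $u_k$ up to scalars of modulus one. It annihilates $x$ and defines the real quadratic form
$$
H(w)=\sum_{k=1}^n|u_kw|^2 .
$$
Its eigenvalues $\lambda_1,\dots,\lambda_n$ on $W=x^\perp$ are those of the Gram matrix $(u_ku_l^*)$. Thus $\sum\lambda_k=n$ and $\prod\lambda_k=S$.

Give $W$ the Euclidean norm
$$
|w|_*^2=4d^2\big(|w|^2+KH(w)\big),
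$$
and identify $qx+w\in\mathbb R^d$ with $(q,w)\in\mathbb R\oplus W$. By the AM–GM inequality, the covolume $\Delta$ of $\mathbb Z^d$ satisfies
$$
\Delta^2=(4d^2)^n\prod_k(1+K\lambda_k)\le(4d^2)^n(1+K)^n. \tag{5}
$$
Apply Lemma 3 with $r=1$. Let $M$ have the resulting basis vectors $c_j=q_jx+w_j$ as its columns, ordered so that the coordinates of $y=M^{-1}x>0$ decrease. Then $y_1\ge2^{-nd}/\Delta$.

*The matrix $M$ is admissible.* We have $|w_j|\le1/(2d)$, so $|w_j|_1<\frac12$. Since $q_j\ge0$, the coordinates of $c_j$ are integers greater than $-\frac12$. Hence $M\ge0$ and $\varepsilon_x(M)<\frac12$.

*The matrix $M$ is a JP-move.* Using (5), $2d\le2^d$ and $\sqrt{1+K}\le2^{d^2+1}$, we get $y_1\ge\theta:=2^{-n(d+1)^2}$. Moreover
$$
d/\theta+2\le 2^d/\theta=2^{d^3+d^2-1}\le4^{d^3}.
$$
Lemma 4 now gives $M=GU$ with the entries of $G$ at most $4^{d^4}$.

*The inequality.* Since $u_kx=0$ for $k\ge1$,
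$$
\sum_{k=1}^n|u_kM|^2=\sum_jH(w_j)\le\frac d{4d^2K}.
$$
By AM–GM and $(d/n)^n<3$, it follows that $\prod_k|u_kM|^2\le3(4d^2K)^{-n}$. Now (3) and the equality in (5) give
$$
S(M^{-1}s)=\frac{S\,|y|^2}{\prod_k|u_kM|^2}\ge\frac{S}{3\cdot4^{nd}\prod_k(\lambda_k+1/K)} .
$$
Expanding the product and using AM–GM once more,
$$
\prod_k(\lambda_k+1/K)\le\prod_k\lambda_k+\frac1K\prod_k(1+\lambda_k)\le S+\frac{2^n}K.
$$
Since $4^{nd}=K/4^d$ and $d\ge2$, we conclude that
$$
\frac1{S(M^{-1}s)}\le\frac{3K}{4^d}+\frac3{2^{d+1}S}\le\frac12\Big(K+\frac1S\Big).\qquad ∎
$$

## 5. Finiteness, and the proof of Theorem A

Call a frame *reduced* if $u_0>0$ and $S\ge1/(2K)$. The condition $u_0>0$ is the "separating" condition of [K3], and the first estimates below parallel the cubic argument given there.

**Proposition 6.** *Let the coordinates of $\omega$ be algebraic integers that form a basis of $F\subset\mathbb R$, with discriminant $\pm D$. Among the frames $M^{-1}(\omega,\sigma_1\omega,\dots,\sigma_n\omega)$ with $M\in GL_d(\mathbb Z)$ and $M^{-1}\omega>0$, at most $(2D)^C$ are reduced. Here $C$ depends only on $d$.*

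*Proof.* Write $a\ll b$ if $a\le(2D)^Cb$ for some $C$ depending only on $d$.

Consider a reduced frame with first vector $x=M^{-1}\omega$. The $x_i$ are again algebraic integers with discriminant $\pm D$. At the cost of a factor $d!$ in the count, assume $x_1\ge\dots\ge x_d$.

Let $\beta=(\beta_1,\dots,\beta_d)$ be the basis dual to $(x_i)$ under the trace form. Then $u_0=\beta$ and $u_k=\sigma_k\beta$. The integer matrix $(\operatorname{Tr}x_ix_j)$ has determinant $\pm D$, so each $D\beta_i$ is an algebraic integer.

From $\beta>0$ and $\sum\beta_ix_i=1$ we get $\beta_i\le1/x_i$. From (3) we get $\prod_{k\ge1}|u_k|\ll x_1$. Now
$$
D^{-d}\le|N_{F/\mathbb Q}(\beta_1)|=(x_1\beta_1)\cdot\frac{\prod_{k\ge1}|u_k|}{x_1}\cdot\prod_{k\ge1}\frac{|\sigma_k\beta_1|}{|u_k|}.
$$
Each of the $n+2$ factors on the right is $\ll1$. Hence each is also $\gg1$, and the positive integer $m=|N_{F/\mathbb Q}(D\beta_1)|$ is $\ll1$.

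Put $\alpha_i=\beta_i/\beta_1$. Then $m\alpha_i$ is an algebraic integer, and
$$
0<\alpha_i\ll x_1/x_i,\qquad |\sigma_k\alpha_i|\ll1\quad(1\le k\le n). \tag{6}
$$

We show by induction on $j$ that $x_1\ll x_j$. This is trivial for $j=1$. Assume it for some $j<d$. By (6), all conjugates of $m\alpha_1,\dots,m\alpha_j$ have modulus $\ll1$.

The $n\times d$ matrix $(\sigma_k\alpha_i)$ has kernel $\mathbb Cx$. Since $x_d\ne0$, its first $j$ columns are linearly independent. Choose a nonzero $j\times j$ minor $\mu$ in these columns. Then $m^j\mu$ is a nonzero algebraic integer of degree at most $d!$, and all its conjugates have modulus $\ll1$. Its norm is a nonzero integer, so $|\mu|\gg1$.

Apply Cramer's rule to the corresponding $j$ equations
$$
\sum_{i\le j}(\sigma_k\alpha_i)\,x_i=-\sum_{i>j}(\sigma_k\alpha_i)\,x_i .
$$
The coefficients on the left have modulus $\ll1$, and the right sides have modulus $\ll x_{j+1}$. Hence $x_1\ll x_{j+1}$, which completes the induction.

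Thus all conjugates of all the algebraic integers $m\alpha_i$ have modulus $\ll1$. Counting their characteristic polynomials and the values of $m$, we find $\ll1$ possible tuples $(\alpha_i)$. Such a tuple determines the lines $\mathbb Cu_0,\dots,\mathbb Cu_n$, and hence the frame. ∎

**Proof of Theorem A.** Unimodular matrices preserve independence. So if $x$ is independent, Proposition 5 shows that the algorithm never stops. If $x$ is not independent, Lemma 1(2) bounds the number of steps. This proves part 1. Part 2 follows from $M_t\ge0$ and Lemma 1(1).

Let $s$ be a conjugate frame. At each step the chosen move is at least as good as the move of Proposition 5. Iterating (4) gives
$$
\frac1{S(s_t)}\le K+\frac{2^{-t}}{S(s)}.
$$
Together with Lemma 1(4), this shows that $s_t$ is reduced for every
$$
t\ge2+\log_2\big(|u_0||x|/S(s)\big).
$$
After scaling $\omega$ to be integral, Proposition 6 shows that from this time on $s_t$ takes at most $(2D)^C$ values. Both $M_{t+1}$ and $s_{t+1}$ are functions of $s_t$. Hence the frames and the digits are eventually periodic, with the bounds of part 4.

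Conversely, suppose $s_{t+p}=s_t$ with $p\ge1$. The admissible matrix $M_{t+1}\cdots M_{t+p}$ has every vector of $s_t$ as an eigenvector. By Lemma 2, $s_t$ is a conjugate frame, and therefore so is $s$. The last assertion of part 3 is also contained in Lemma 2. ∎

**Two variants.** The proof uses only that the digit is a function of the frame, is admissible, and satisfies (4). So Theorem A also holds if one outputs the matrix constructed in Proposition 5, with a fixed rule for ties. This avoids any search over the matrices $G$.

One may also follow [K3] more literally, by dropping the condition $\varepsilon_x(M)<\frac12$ and maximizing $S$ over all non-permutation JP-moves with $M^{-1}x>0$. Inequality (4) still holds, and nonnegative matrices preserve the condition $u_0>0$. So this variant is eventually periodic on every separating conjugate frame.

## 6. Proof of Theorem B

Let $d\ge3$. For $x\in X$ put
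$$
\rho(x)=\Big\lceil\max_{i,j}x_i/x_j\Big\rceil\ge2 .
$$
This number will tell the map how far to search for a period. We first show that it can be increased at a controlled cost.

**Lemma 7.** *Let $x\in X$ and $m\ge2$. If $Q$ is admissible for $x$ and $\varepsilon_x(Q)<1/(8m+2d)$, then there is an admissible $M$ with $\rho(M^{-1}x)\ge m$ and $\|M\|\le(4m+d)\|Q\|$. Such a $Q$ always exists.*

*Proof.* The existence of $Q$ follows from Theorem A, applied to any frame with first vector $x$, and Lemma 1(1).

Put $y=Q^{-1}x$, and number the coordinates so that $y_1$ is the largest. As long as the second and third coordinates are both at least $y_1/m$, subtract the smaller from the larger. This process ends, and by independence all coordinates stay positive. We obtain $y=By'$ with $B$ nonnegative and unimodular, and $\rho(y')\ge m$.

Before the last subtraction, if there was one, rows 2 and 3 of the accumulated matrix each had sum at most $m$. Indeed, the two current coordinates were at least $y_1/m$, while the two original ones were at most $y_1$. The last subtraction at most doubles these sums. Hence $\|B\|\le4m+d$, and $M=QB$ is admissible by (1). ∎

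### 6.1. The map

Order integer matrices by $\|\cdot\|$, and then lexicographically.

For $N\ge2$, let $\mathcal P_N$ be the set of $p\in X$ with $\rho(p)=N$ that are fixed by some matrix $P$ that is admissible for $p$ and satisfies $\|P\|\le2^N$. Let $P_p$ be the first such matrix. By Lemma 2, $p$ is the dominant eigendirection of $P_p$. So $\mathcal P_N$ is finite, and it can be computed from $N$ by exact arithmetic with algebraic numbers. Put $\mathcal P=\bigcup_N\mathcal P_N$.

Let $h_N\ge N$ be the least integer such that any two points of $\mathcal P_N$ are separated by a hyperplane $\ell x=0$, where $\ell$ is an integer row with $0<|\ell|_\infty\le h_N$. If $\rho(x)=N$, the *cell* of $x$ is the set of points of $X$ at which all these forms $\ell$ have the same sign as at $x$.

Since $h_N\ge N$, the function $\rho$ is constant on each cell. The cells therefore partition $X$, and each contains at most one point of $\mathcal P$. Define $A(x)$ as follows.

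> **(a)** If the cell of $x$ contains a point $p\in\mathcal P$, the matrix $P_p$ is admissible for $x$, and $P_p^{-1}x$ lies in the same cell, put $A(x)=P_p$.
>
> **(b)** Otherwise let $A(x)$ be the first matrix $M$ that is admissible for $x$ and satisfies $\rho(M^{-1}x)\ge\rho(x)^3$.

By Lemma 7, the search in (b) ends.

The minimum of $q\mapsto|c-qx|_1$ is attained at some $q=c_i/x_i$. It is therefore less than $\frac12$ exactly when $2\sum_k|c_kx_i-c_ix_k|<x_i$ for some $i$. So every test made in computing $A(x)$ is decided by the signs of finitely many nonzero integer linear forms, and no such form vanishes on $X$. This proves part 1 of Theorem B.

Part 2 follows from the construction and Lemma 1. By Lemma 2, eventually periodic digits force $x$ to be a field vector.

### 6.2. Field vectors reach a fixed point

Rule (a) fixes every point of $\mathcal P$. Let $x$ be a field vector, put $x^{(t)}=T^tx$, and suppose for a contradiction that no $x^{(t)}$ lies in $\mathcal P$.

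By Lemma 1(4), after discarding finitely many steps we may assume that the conjugate frame of $x$ has $u_0>0$. Let $Z_t$ now denote the product of the first $t$ digits of $T$, and put $z_t=\log\|Z_t\|\ge1$. Below, $C$ denotes constants that depend only on $x$ and $d$.

**Step 1: matrices fixing $x^{(t)}$.** We claim that for all $t\ge0$ and $m\ge2$ there is a matrix $Q$ that is admissible for $x^{(t)}$, fixes $x^{(t)}$, and satisfies
$$
\varepsilon_{x^{(t)}}(Q)<1/m,\qquad \log\|Q\|\le C(z_t+\log m). \tag{7}
$$

Apply Theorem A to the conjugate frame of $x$. Let $Y$ and $P$ be the products of the digits over the preperiod and over a period. By (1), the matrix $R=YP^aY^{-1}$ satisfies $\varepsilon_x(R)\le\frac12$ for a sufficiently large fixed $a$. All vectors of the frame are eigenvectors of $R$, so $Rx=\lambda x$ and $u_0R=\lambda u_0$ with $\lambda>1$.

Put $Q=Z_t^{-1}R^jZ_t$. This matrix fixes $x^{(t)}$, and (1) gives $\varepsilon_{x^{(t)}}(Q)\le2^{-j}\|Z_t^{-1}\|$. Since $\log\|Z_t^{-1}\|\le Cz_t$, some $j\le C(z_t+\log m)$ gives (7).

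Each column of $Q$ is an integer vector at distance less than $\frac12$ from a line spanned by a positive vector. It is therefore nonnegative or nonpositive. The relation $(u_0Z_t)Q=\lambda^ju_0Z_t$, with $u_0Z_t>0$, excludes the second case. So $Q$ is admissible, and the claim is proved.

**Step 2: the cost of rule (b).** Suppose rule (b) is used at time $t$, and let $N=\rho(x^{(t)})$. By (7) and Lemma 7, some matrix allowed in (b) has norm at most $e^{C(z_t+\log N)}$. The rule picks a matrix of least norm, so
$$
z_{t+1}\le C(z_t+\log N). \tag{8}
$$

**Step 3: the cost of rule (a).** Suppose rule (a) is used $k\ge1$ times in succession, starting at time $t$, and let $N=\rho(x^{(t)})$. All these steps stay in one cell and use one matrix $P_p$, with $\|P_p\|\le2^N$. This sequence of $k$ matrices is admissible for both $x^{(t)}$ and $p$. By Lemma 1(3), the angle between these two directions is at most $\pi2^{-k}$.

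We bound the same angle from below by Liouville's argument. Put $E=z_t+N$. By Step 1 and Lemma 2, each of the two directions is an eigendirection of an integer matrix $B$ with $\|B\|\le e^{CE}$, for a simple eigenvalue $\mu$. A nonzero column of the adjugate of $B-\mu I$ spans that direction. So the two directions are spanned by vectors $v$ and $v'$ whose coordinates are algebraic integers in two fields of degree $d$, with all conjugates of modulus at most $e^{CE}$.

Since $x^{(t)}\ne p$, some minor $v_iv'_j-v_jv'_i$ is nonzero. It is an algebraic integer of degree at most $d^2$. Taking its norm shows that its modulus is at least $e^{-CE}$. Dividing by $|v||v'|$, we see that the angle is at least $e^{-CE}$ as well.

Hence $k\le CE$, and
$$
z_{t+k}\le z_t+kN\log2\le CN(z_t+N). \tag{9}
$$

**Step 4: conclusion.** By Step 3, rule (b) is used infinitely often. Let $t_i$ be the time just after its $i$-th use, and put
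$$
N_i=\rho(x^{(t_i)}),\qquad a_i=z_{t_i}/N_i .
$$
Rule (a) preserves $\rho$, so $N_{i+1}\ge N_i^3$. By (8) and (9), $z_{t_{i+1}}\le CN_i(z_{t_i}+N_i)$. Therefore
$$
a_{i+1}\le\frac{C(a_i+1)}{N_i}.
$$
Since $N_i\to\infty$, the sequence $(a_i)$ is bounded, and the same inequality then gives $a_i\to0$.

By (7) with $m=2$, the point $x^{(t_i)}$ is fixed by an admissible matrix of norm at most $e^{Ca_iN_i}$. For large $i$ this is at most $2^{N_i}$, so $x^{(t_i)}\in\mathcal P_{N_i}$. This contradiction proves Theorem B. ∎
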